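\documentclass[preprint]{elsarticle}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Triple systems with arbitrary holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group divisible design with block size three (3-GDD) is a decomposition of a complete multipartite graph into triangles. Deciding which group sizes occur is the analogue for triple systems of Fuchs' problem on latin squares with disjoint subsquares. We determine all types, of all orders, for which there is a Mendelsohn GDD, which solves Fuchs' problem for semisymmetric quasigroups. We do the same for 3-GDDs of index two. We then determine the types of all 3-GDDs of index one and even order, apart from one explicit family of possible exceptions. Nothing is assumed about the number of groups or their sizes.
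\end{abstract}

\maketitle

\section{Preliminaries}

Let $P=(h_1,\dots,h_k)$ be a partition of $n$, with $h_1\geq\dots\geq h_k$. We call $n$ the \emph{order} of $P$, use exponents for repeated parts, and discard parts of size zero. Take disjoint sets of points of sizes $h_1,\dots,h_k$, called \emph{groups} or \emph{parts}, and let $e(P)=\sum_{i<j}h_ih_j$.

A \emph{3-GDD} of type $P$ and index $\lambda$ is a collection of triples that covers each pair of points from different groups $\lambda$ times, and covers no other pair. The index is 1 unless it is mentioned. A \emph{cyclic triple} $(x,y,z)$ covers the arcs $x\to y$, $y\to z$ and $z\to x$. A \emph{Mendelsohn GDD} of type $P$ is a set of cyclic triples that covers each arc between different groups once, and covers no other arc.

Fuchs \cite{KD} asked which partitions give the orders of disjoint subquasigroups that cover a quasigroup. A quasigroup is \emph{semisymmetric} if $xy=z$ implies $yz=x$. These exist for all orders (take $xy=-x-y$ in a cyclic group), so the semisymmetric form of Fuchs' problem is the existence problem for Mendelsohn GDDs. Figure~\ref{fig} gives an example. In the same way, 3-GDDs correspond to totally symmetric quasigroups.

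\begin{figure}[h]
\centering
$\begin{array}{|cc|c|c|c|}\hline
\mathbf1&\mathbf2&4&5&3\\
\mathbf2&\mathbf1&5&3&4\\\hline
5&4&\mathbf3&1&2\\\hline
3&5&2&\mathbf4&1\\\hline
4&3&1&2&\mathbf5\\\hline
\end{array}$
\caption{The latin square of a Mendelsohn GDD of type $(2,1^3)$}\label{fig}
\end{figure}

For latin squares with no symmetry, Kemp \cite{K5} settled the case of five subsquares, and Kemp and Lefevre \cite{KL3} settled the case $h_1=h_2=h_3$. Our starting point is \cite{K}, where disjoint subsquares of arbitrary orders $h_i$ are placed in a latin square of any order at least $h_1+\sum h_i$.

For 3-GDDs, Hanani \cite{Han} dealt with the types $(g^t)$ for every index. For index one, the types $(g^t,u)$, $(g^t,1^u)$ and $(u,v,1^t)$ were settled in \cite{CHR}, \cite{CCK} and \cite{BH} respectively, and Colbourn \cite{C60} settled all orders up to 60. The proof of Nash-Williams' conjecture by Delcourt and Postle \cite{DP} covers all sufficiently large $n$ when $h_1\leq n/4$. Mendelsohn \cite{M} showed that a Mendelsohn GDD of type $(1^n)$ exists exactly when $n\equiv0,1\pmod3$ and $n\neq6$.

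Our criterion uses the differencing operation of Karmarkar and Karp \cite{KK}. If $k\geq2$, let $P'$ be obtained from $P$ by replacing $h_1$ and $h_2$ with $h_1-h_2$. Repeating this until at most one part remains gives the \emph{differencing sequence} $P,P',P'',\dots$ of $P$. Let
$$\Psi(P)=n^2-4\sum_{i=1}^kh_i^2 .$$

\begin{definition}
The partition $P$ is \emph{admissible} if $3\mid e(P)$ and $\Psi(Q)\leq\Psi(P)$ for every term $Q$ of its differencing sequence. It is \emph{exceptional} if $(1^6)$ is a term of this sequence and $\Psi(P)=\Psi(1^6)=12$.
\end{definition}

For example, the differencing sequence of $(20,19,10,8,1^4)$ continues with $(10,8,1^5)$ and $(2,1^5)$. The values of $\Psi$ are $5$, $-147$ and $13$, so one inequality fails. The partitions $(1^6)$, $(5,4,1^5)$ and $(6^2,1^6)$ are exceptional.

\begin{theorem}\label{mendelsohn}
A Mendelsohn GDD of type $P$ exists if and only if $P$ is admissible and not exceptional.
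\end{theorem}

\begin{theorem}\label{twofold}
A 3-GDD of type $P$ and index two exists if and only if $P$ is admissible.
\end{theorem}

\begin{theorem}\label{steiner}
Let $P$ have even order, and suppose that $P$ is not obtained by doubling the parts of an exceptional partition. Then a 3-GDD of type $P$ exists if and only if every part is even and $P$ is admissible.
\end{theorem}

All of the types excluded from Theorem~\ref{steiner} satisfy $n^2-4\sum h_i^2=48$. We do not decide these in general, although the smallest, $(2^6)$, is known to exist. Odd order with index one also remains open.

In Section~\ref{sec:outline} we reduce the three theorems to a problem on outline systems, and in Section~\ref{sec:nec} we prove necessity. Section~\ref{sec:two} reverses one differencing step when the two largest groups hold about half of the points or more. Section~\ref{sec:general} treats all other partitions.

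\section{Outline packings}\label{sec:outline}

We amalgamate each group to a single vertex, as Hilton \cite{Hil} did for latin squares. Thus we work in the digraph whose vertices are the parts, with $h_xh_y$ arcs from $x$ to $y$ whenever $x\ne y$. A \emph{digon} $xy$ consists of one arc in each direction between $x$ and $y$.

\begin{definition}
An \emph{outline packing} of $P$ is a decomposition of this digraph into cyclic triples and digons. A \emph{partial packing} is any collection of arc-disjoint cyclic triples and digons. The \emph{undirected} versions are defined in the same way, with $2h_xh_y$ edges between $x$ and $y$.
\end{definition}

Counting arcs shows that the number of digons in an outline packing is congruent to $e(P)$ modulo 3.

The \emph{link} of a part $u$ has an arc $x\to y$ for each triple $(u,x,y)$, and a loop at $x$ for each digon $ux$. Each $x\neq u$ has in-degree and out-degree $h_uh_x$ in the link. By K\H{o}nig's edge-colouring theorem, the link splits into $h_u$ \emph{factors}, in each of which $x$ has in-degree and out-degree $h_x$.

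The next lemma is a standard detachment argument. A more general result for even index is due to Ferencak and Hilton \cite{FH}.

\begin{lemma}\label{lift}
If $P$ has an outline packing with no digons, then there is a Mendelsohn GDD of type $P$. If $P$ has an undirected outline packing with no digons, then there is a 3-GDD of type $P$ and index two.
\end{lemma}
\begin{proof}
Replace a part $u$ by $h_u$ mutually non-adjacent vertices of size 1, and give each of them one factor of the link of $u$. The number of arcs from one vertex to another in a different group is still the product of their sizes, so we may repeat this for every part. In the undirected case, give the link an Eulerian orientation before splitting it.
\end{proof}

A 3-GDD can be inflated by a factor of two by using a latin square of order 2. We need the stronger fact that a Mendelsohn GDD is enough. The parity argument is like the one used for Kasteleyn orientations.

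\begin{lemma}\label{double}
If there is a Mendelsohn GDD of type $(h_1,\dots,h_k)$, then there is a 3-GDD of type $(2h_1,\dots,2h_k)$.
\end{lemma}
\begin{proof}
Regard the triples as oriented triangles and glue them along opposite arcs. This gives a union of closed orientable surfaces, in which one point of the design may be represented by several vertices. We treat each surface separately. Suppose that it has $V$ vertices, $E$ edges and $F$ faces.

For each edge, label one of its two sides 0 and the other 1. Call a face \emph{even} if its three labels have even sum. Exchanging the labels on an edge changes the parity of its two faces. Since the surface is connected, all faces but one prescribed face can be made even. The remaining face has the parity of $E$.

Replace each point $x$ by $x_0,x_1$, with subscripts modulo 2. A side of $xy$ with label $j$ represents the matching $\{x_0y_j,x_1y_{j+1}\}$, so the two sides represent all four pairs once. The three matchings of an even face form two triangles, which we take as triples. This deals with the case where $E$ is even.

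Suppose that $E$ is odd. Since $V-E+F$ is even and $3F=2E$, the number $V$ is odd. The degrees have even sum, so some vertex $x$ has even degree. Let the odd face be one of the faces around this vertex, and treat all faces not around it as before. For the $j^{th}$ face around it, form two triples by adding $x_j$ to the two edges of the matching on the side opposite $x$. If $xy$ is an edge at this vertex, one of its faces now covers $x_0y_0,x_0y_1$ and the other covers $x_1y_0,x_1y_1$. Hence every pair is covered once.
\end{proof}

The triples through one part never need to be described explicitly.

\begin{lemma}\label{complete}
Let $A$ be a part, possibly empty. Let $s=n-2h_A$, and let $w_x=h_x(s-h_x)$ for $x\neq A$. Take a partial packing on the parts other than $A$, in which $x$ lies in $\tau_x$ triples and $p_x$ digons, and take integers $q_x\geq0$. It extends to an outline packing, by adding triples through $A$ and $q_x$ digons $Ax$ for each $x$, if and only if
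\begin{equation}\label{degree}
\tau_x+p_x=w_x+q_x\qquad\text{for all }x\neq A.
\end{equation}
\end{lemma}
\begin{proof}
Each unused arc $x\to y$ must be covered by a triple $(A,x,y)$. The unused arcs avoiding $A$ have in-degree and out-degree $h_x(n-h_A-h_x)-\tau_x-p_x$ at $x$. We obtain an outline packing exactly when this equals $h_Ah_x-q_x$.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

The inequality $\Psi(P')\leq\Psi(P)$ is Colbourn's condition $h_1\leq h_3+\dots+h_k$ \cite{C18}. The following count is in the spirit of those in \cite{C18,KL}.

\begin{theorem}\label{necessary}
If there is a 3-GDD of type $P$ and any index, then $P$ is admissible. If there is a Mendelsohn GDD of type $P$, then $P$ is admissible and not exceptional, where for the 3-GDD the requirement $3\mid e(P)$ is omitted when the index is a multiple of 3.
\end{theorem}
\begin{proof}
Divisibility follows by counting pairs. Let $Q$ be a term of the differencing sequence. We divide the points into \emph{clusters} and give each point $u$ a sign $\sigma_u=\pm1$. Initially the clusters are the groups and all signs are positive. At each differencing step, unite the two clusters involved and reverse the signs in the one being subtracted. On reaching $Q$, the sums of the signs over the clusters are the parts of $Q$ together with some zeros.

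Give the pair $uv$ the weight $\frac14(1-\sigma_u\sigma_v)$, and add $\sigma_u\sigma_v$ if $u$ and $v$ are in the same cluster. The weights are
$$\begin{array}{c|cc}
&\text{equal signs}&\text{opposite signs}\\\hline
\text{same cluster}&1&-1/2\\
\text{different clusters}&0&1/2
\end{array}$$
so every triple has non-negative weight. Pairs within a group have weight 1. Hence the sum of the weights over all ordered pairs from different groups is $\frac14(\Psi(P)-\Psi(Q))$. The triples cover these pairs equally often, so $\Psi(Q)\leq\Psi(P)$. This also applies to Mendelsohn GDDs, by ignoring directions.

Now take a Mendelsohn GDD with $Q=(1^6)$ and $\Psi(P)=\Psi(Q)$. Every triple has weight zero. Thus a triple meeting three clusters has three equal signs, and a triple with exactly two points in one cluster has opposite signs on those points.

Fix two clusters, and sum $\sigma_u\sigma_v$ over the arcs between them. Only triples meeting three clusters contribute, and each of those that meets both fixed clusters contributes 1. There are therefore two such triples if both clusters have sum 1, and none otherwise. Every other triple uses equally many arcs in the two directions between the clusters, so these two triples use opposite directions. They give a Mendelsohn GDD of type $(1^6)$ on the six clusters of sum 1, contradicting \cite{M}.
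\end{proof}

For the rest of the paper, the five largest parts of $P$ are $A,B,C,F,G$. Their sizes are $a\geq b\geq c\geq f\geq g$, where a missing part has size zero. Let
$$s=s(P)=n-2a,\qquad m=\sum_{i\geq3}h_i,\qquad r=\sum_{i\geq4}h_i,\qquad t=\sum_{i\geq6}h_i,\qquad w_x=h_x(s-h_x).$$
A direct calculation gives
$$\omega(P):=\tfrac14\big(\Psi(P)-\Psi(P')\big)=b(s-b)=b(m-a)=w_B .$$

\begin{definition}
The \emph{deficiency} $\mu(P)$ is the maximum of $\frac14(\Psi(Q)-\Psi(P))+\chi(Q)$ over the terms $Q$ of the differencing sequence, where $\chi(Q)=1$ if $Q=(1^6)$ and $\chi(Q)=0$ otherwise.
\end{definition}

An admissible partition that is not exceptional has deficiency zero. Also $\mu(1^6)=1$, and for every other partition with at least two parts,
\begin{equation}\label{recursion}
\mu(P)=\max\{0,\ \mu(P')-\omega(P)\}.
\end{equation}

\begin{lemma}\label{mu}
Let $P$ have at least two parts.
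\begin{enumerate}
\item[(1)] $\mu(P)\leq a^2$.
\item[(2)] If $s\geq b$, then $\mu(P')\leq c^2$.
\item[(3)] If $P\neq(1^6)$ and $\omega(P)\geq c^2$, then $\mu(P)=0$. The inequality holds whenever $n\geq2a+b+c$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) and (2) together by induction, noting that a partition with at most one part has deficiency zero. Let $s\geq b$. If $a-b\leq c$, then $\mu(P')\leq c^2$ by (1). Otherwise $s(P')=s\geq c$, so $\mu(P')\leq\mu(P'')\leq f^2$ by (2). This proves (2), and (1) follows in this case.

If $s<b$, then $\mu(P)=\mu(P')+b(a-m)\leq\max\{a-b,c\}^2+b(a-c)\leq a^2$. Finally, (3) follows from (2) and \eqref{recursion}.
\end{proof}

\section{Constructions with two large groups}\label{sec:two}

We will show that every partition has an outline packing with at most $\mu(P)+2$ digons. The induction also needs the digons to be spread out. Let $\kappa(P)=\max\{2,b\}$ if $s\geq b$, and let $\kappa(P)=\max\{2,a\}$ otherwise. An outline packing is \emph{light} if each part $x$ lies in at most $\kappa(P)h_x$ digons. Every packing with at most two digons is light.

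Observe that $\kappa(P')\leq\kappa(P)$. This is clear if $s<b$. If $s\geq b$, then either all parts of $P'$ are at most $b$, or its largest part is $a-b$ and $s(P')=s\geq c$.

\begin{lemma}\label{orient}
Take a partial packing and a multiset $E$ of pairs of parts, such that each pair $xy$ occurs no more often than there are unused arcs between $x$ and $y$. Suppose that every part $x$ satisfies
$$\tau_x+\deg_E(x)\leq2bh_x\qquad\text{or}\qquad|E|\leq bh_x.$$
Then the pairs can be placed on distinct unused arcs so that their out-degree $d^+(x)$ and in-degree $d^-(x)$ are at most $bh_x$ at every part $x$.
\end{lemma}
\begin{proof}
Choose a placement that minimizes the total amount by which the bounds are exceeded. By symmetry, suppose that $d^+(x)>bh_x$. Then $x$ satisfies the first inequality, so $d^-(x)<bh_x$.

Call a placed pair $y\to z$ \emph{reversible} if some arc $z\to y$ is still unused. Let $Y$ be the set of parts that can be reached from $x$ along reversible pairs. Then $d^+(y)\geq bh_y$ for all $y\in Y$, as otherwise reversing a path from $x$ to $y$ improves the placement. It follows that $|E|>bh_y$, so every $y\in Y$ satisfies the first inequality.

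If there is a pair $y\to z$ with $y\in Y$ and $z\notin Y$, then all arcs $z\to y$ are used. Digons use both directions equally. Hence the number of pairs $y\to z$ is at most the number of arcs $z\to y$ used by triples or pairs. Therefore $\sum_Yd^+(y)\leq\sum_Y(\tau_y+d^-(y))$, which gives the contradiction
$$2b\sum_Yh_y<2\sum_Yd^+(y)\leq\sum_Y(\tau_y+\deg_E(y))\leq2b\sum_Yh_y.\qedhere$$
\end{proof}

\begin{lemma}\label{difference}
Let $k\geq2$ and $s\leq2b+1$. If $P'$ has a light outline packing with $\ell\leq\mu(P')+2$ digons, then $P$ has a light outline packing with at most $\max\{2,\ell-\omega(P)\}$ digons. The same holds for undirected packings.
\end{lemma}
\begin{proof}
Let $D$ be the part of size $a-b$ in $P'$, and let $R$ be the set of its other parts.

Suppose first that $s\leq b$, that is, $m\leq a$. Rename $D$ as $A$. For each $x\in R$, add $bh_x$ copies of each of $(A,B,x)$ and $(B,A,x)$, and then add $b(a-m)=-\omega(P)$ digons $AB$. The result is an outline packing of $P$. It is light because $\kappa(P')\leq\kappa(P)$ and $a-m\leq\kappa(P)$.

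Now let $b<s\leq2b+1$ and write $w=\omega(P)$. We may assume that $\ell$ is as small as possible. By Lemma~\ref{mu}, $\ell\leq b^2+2$. If $s=2b+1$ then $\ell\leq w$. Indeed, $w=b^2+b$, and when $b=1$ we have $P'=(a-1,1^{a+2})$ and $\mu(P')=0$.

Delete the triples through $D$. Let $p_x$ count the digons at $x$ within $R$, and let $q_x$ count the digons $Dx$. We build a multiset $E$ of pairs in $R$, which will form the triples through $B$. Initially $E$ is empty, and Lemma~\ref{complete} applied to $D$ gives
\begin{equation}\label{invariant}
\tau_x+\deg_E(x)+p_x=w_x+q_x\qquad(x\in R).
\end{equation}
Each operation below preserves \eqref{invariant} and leaves enough unused arcs for $E$.

\medskip\noindent\textbf{Step 1: choosing digons.}
Call $x\in R$ \emph{small} if $w_x<w$, and \emph{large} otherwise. A small part has $h_x<\min\{b,s-b\}$. In that case $b\geq2$ and $p_x+q_x\leq bh_x\leq w_x$, so $\tau_x\geq2q_x$.

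If $\ell\leq w$, choose all of the digons. Otherwise $s\leq2b$, and we choose exactly $w$ of them as follows. First, for each small $x$ with $q_x>2bh_x-w_x$, choose $q_x-(2bh_x-w_x)$ digons $Dx$. Since $q_x\leq bh_x$, this number is
$$q_x-h_x(2b-s)-h_x^2\leq q_x(s-b)/b-1.$$
As $q_x\leq b^2$ and $\sum q_x\leq b^2+2$, at most $w$ digons have been chosen so far. Next choose digons within $R$. Only if those run out, choose further digons at $D$.

\medskip\noindent\textbf{Step 2: turning the chosen digons into pairs.}
Replace each chosen digon within $R$ by a pair. For each chosen digon $Dx$, delete the digon and replace a triple $(x,y,z)$ by the pair $yz$. We check that distinct triples are available.

No triple $(x,y,z)$ has $q_x,q_y,q_z>0$. Otherwise it and three digons could be replaced by $(D,x,y)$, $(D,y,z)$ and $(D,z,x)$ in the packing of $P'$, which reduces $\ell$. Hence any set $X$ of small parts with $q_x>0$ meets at least $\frac12\sum_X\tau_x\geq\sum_Xq_x$ triples. By Hall's theorem, we can deal with all small parts at once.

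Then deal with the chosen digons $Dx$ at large parts one at a time. At each stage $p_x=0$ and $\deg_E(x)<w\leq w_x$, so \eqref{invariant} gives $\tau_x>0$. At the end, $|E|=\min\{\ell,w\}$.

\medskip\noindent\textbf{Step 3: making more pairs.}
While $|E|<w$ and at least two triples remain, do the following. Note that no digons remain in this situation. If two triples $xyz$ and $xy'z'$ share a part, replace them by the pairs $xy,xz,y'z'$. Otherwise take two triples $xyz$ and $x'y'z'$, and note that no triple contains both $x$ and $x'$. If $xx'\notin E$, replace the triples by $xx',yz,y'z'$. If $xx'\in E$, replace the triples and that pair by $xy,xz,x'y',x'z'$. Each operation increases $|E|$ by 3.

We claim that $\sum_Rw_x\geq2w$. Let $s\leq2b$. Large parts have $w_x\geq w$, small parts have $w_x\geq bh_x$, and $m\geq s$. The claim follows whether there are no large parts, one, or at least two. If $s=2b+1$, then $\sum_Rw_x\geq(2b+1)(b+1)\geq2w+2$.

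Thus, if the process stops with $|E|<w$, then $s\leq2b$, $|E|=w-1$ and exactly one triple $xyz$ remains. In this case, replace the triple by the pair $xy$. Orient parallel pairs oppositely, two at a time, and orient the rest so that $|d^+-d^-|\leq1$ at each part. Since $w_v\leq2bh_v-1$, both degrees are at most $bh_v$ at each $v$, and at most $bh_z-1$ at $z$. Add $B$ to every pair, and take the digons $Bz$ and $AB$. Lemma~\ref{complete} gives an outline packing with two digons.

\medskip\noindent\textbf{Step 4: adding $B$ and $A$.}
In all other cases $w\leq|E|\leq w+2$, and Lemma~\ref{orient} applies. Indeed, if $\ell\leq w$, then $\tau_x+\deg_E(x)=w_x\leq2bh_x$ for all $x$. If $\ell>w$, the small parts satisfy the first inequality of that lemma by Step 1, and the large parts have $|E|=b(s-b)\leq bh_x$.

Replace each placed pair $x\to y$ by $(B,x,y)$. Keep the digons that were not chosen, with $D$ renamed as $A$, and add $|E|-w$ digons $AB$. Then \eqref{degree} holds, and we obtain an outline packing of $P$. Either it has at most two digons, or its digons are $\ell-w$ of the original ones. In both cases it is light.

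For undirected packings, omit all orientations. The only requirement in Step 4 is then $\deg_E(x)\leq2bh_x$, which follows from either inequality of Lemma~\ref{orient}.
\end{proof}

\section{A general construction}\label{sec:general}

Call a partition \emph{good} if it has an outline packing with at most two digons. Until Theorem~\ref{main} we assume that $s\geq2b+2$, or equivalently that $m\geq a+b+2$. In particular, $k\geq5$. We also assume the following induction hypothesis.
\begin{quote}
$(*)$\quad Every partition of deficiency zero that has smaller order than $P$, or has the same order and fewer parts, is good.
\end{quote}

The first two lemmas enlarge a few parts by adding a fixed array of triples. This follows the use of frequency arrays in \cite{K,KL3}.

\begin{lemma}\label{equal}
Suppose that three parts other than $A$ have size $h$. Then $P$ is good if any one of the following partitions is good.
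\begin{enumerate}
\item[(1)] The partition obtained by merging the three parts.
\item[(2)] If $a\geq3$ and $s\leq6h-3$, the partition obtained by subtracting 3 from $a$ and 1 from each of the three parts.
\item[(3)] If $h=2$ and $n\leq12$, the partition obtained by subtracting 1 from each of the three parts.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), give each of the three parts $h$ factors of the link of the merged part, and add $h^2$ triples of each orientation on the three parts.

For (2), delete the triples through $A$. On restoring the sizes, $s$ is unchanged and $w_x$ increases by $s-2h+1\leq2(2h-1)$ at each of the three parts. There are $2h-1$ new arcs in each direction between any two of them. Add $s-2h+1$ triples on these parts, alternating in orientation, and apply Lemma~\ref{complete}.

For (3), the new arcs among the three parts form six directed triangles. Assign one triangle to each of the other $n-6$ points. For a point in part $x$, take $(x,u,v)$ for each arc $u\to v$ of its triangle. Use the remaining triangles as triples.
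\end{proof}

\begin{lemma}\label{few}
If $c\geq3$, $g\geq2$ and $t\leq f+g-2$, then $P$ is good.
\end{lemma}
\begin{proof}
Call $B,C,F,G$ \emph{inner}, and call the parts after $G$ \emph{outer}. Obtain $Q$ by subtracting 2 from $a$ and 1 from each inner part.

We have $h_7\leq t/2\leq b-1$. Hence the three largest parts of $Q$ are at most $(a-1,b-1,b-1)$ if $h_6<b$. If $h_6=b$, they are at most $(a-2,b,b-1)$ or $(b,b-1,b-1)$, and $n\geq6b$. Since $n-6\geq2a+2b-4$, Lemma~\ref{mu}(3) and $(*)$ show that $Q$ is good.

Take a packing of $Q$ with at most two digons, and delete the triples through $A$. We change the number of digons to the residue of $e(P)$ in $\{0,1,2\}$. To do so, either discard at most two digons, or add $AB$, or add both $AB$ and $AC$. Let $\varepsilon_x$ be the resulting change in $q_x-p_x$. To satisfy \eqref{degree} for $P$, we need new triples with degrees
$$s-1+\varepsilon_x\ \text{ at inner parts},\qquad 2h_x+\varepsilon_x\ \text{ at outer parts}.$$
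Their sum is divisible by 3, because $\sum_{x\neq A}w_x=2e(P)-3a(n-a)$.

\medskip\noindent\textbf{Triples with an outer part.}
Give each of the $t$ outer points a demand of 2, and add $\varepsilon_x$ to the demand of one point in each outer part $x$. Every demand is between 0 and 4. Let the first class consist of the $\lfloor t/2\rfloor$ points of largest demand, and the second class of the others. The positive $\varepsilon_x$ sum to at most 4, so each class has total demand at most $2\lfloor t/2\rfloor+4$.

Go through each class point by point, and meet each unit of demand by a triple containing a pair of inner parts. In the first class alternate between $BF$ and $CG$, and in the second alternate between $BG$ and $CF$. If some discarded digon joins an inner part to an outer part, fix one such inner part $u^*$ and begin both classes with the pair containing it. Each of the four pairs is used at most $\lfloor t/2\rfloor+2$ times.

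Let $\varepsilon_I$ and $\varepsilon_O$ be the sums of $\varepsilon_x$ over the inner and outer parts. An inner part $u$ lies in $t+\varepsilon_O/2+\theta_u$ of these triples, where $\theta_u\geq-1$ and $\theta_{u^*}\geq0$.

\medskip\noindent\textbf{Inner triples.}
The remaining degrees are met by taking $N_u$ inner triples that omit $u$, for each inner $u$, where $N_u$ is the integer given by
$$3N_u=(s-1-t)+\xi_u+3\theta_u,\qquad \xi_u=\varepsilon_I-3\varepsilon_u-\varepsilon_O/2 .$$
Since $s-1-t\geq3$, we have $N_u\geq0$ provided that $\xi_u+3\theta_u\geq-5$.

If digons were added, then $\theta_u=0$ and $\xi_u\geq-2$. A discarded digon contributes at least $-1$ to $\xi_u$, unless it joins $u$ to an outer part, when it contributes $-5/2$. This gives the bound for $u=u^*$. If $u\neq u^*$ and the latter case occurs, then the digon from $u^*$ to an outer part contributes $1/2$. Thus $\xi_u\geq-2$ for all $u\neq u^*$, and the bound holds again.

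\medskip\noindent\textbf{There are enough arcs.}
Let $uv$ be an inner pair, and let $N$ be the number of triples with an outer part that use the complementary inner pair. Give weight $2/3$ to $u$ and $v$, and weight $-1/3$ to every other part. Summing over the new triples shows that the number containing $uv$ is
$$N+\tfrac23(s-1-t)+\eta,$$
where $\eta$ is the weighted sum of the $\varepsilon_x$. There are $2(h_u+h_v-1)$ new arcs between $u$ and $v$. A discarded digon $uv$ contributes $4/3$ to $\eta$ but frees two more arcs. The other contributions to $\eta$ total at most $2/3$, or at most $4/3$ if $uv=BC$.

Put $\Lambda=2(h_u+h_v-1)-\frac23(s-1-t)$, and note that $s-1-t\leq c+f+g-1$. For $uv\in\{BC,FG\}$ we have $N=0$ and
$$3\Lambda\geq2(2f+2g-2-c)\geq2(r-c)\geq4.$$
For the other four pairs,
$$3\Lambda\geq2c+4g-4\geq\max\{10,2t+4\}\geq3\lfloor t/2\rfloor+6\geq3N.$$
In each case the number of triples exceeds the number of available arcs by less than 1, and so does not exceed it.

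It remains to choose orientations. Orient the inner triples of each kind alternately, starting with the orientation of the corresponding face of an oriented tetrahedron. On each inner pair, the numbers of arcs used in the two directions then differ by at most 1. Orient the other new triples on that pair alternately, starting so that the difference stays at most 1. There are now enough arcs in each direction.

An outer point receives at most two triples on each pair of its class, and two such triples have opposite orientations. Hence it uses at most one arc in each direction to each inner part, and these arcs are available. Lemma~\ref{complete} completes the proof.
\end{proof}

When there are more small parts, we replace $A,B,C$ by a single part. The conditions for this are
\begin{equation}\label{many}
\begin{gathered}
b\geq4,\quad c\geq3,\quad g\geq2,\quad f<b,\quad t\geq f+g-1,\quad r\leq bc,\\
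\text{and } g=2\text{ if }(b,c)=(4,3).
\end{gathered}
\end{equation}
We first choose the size $d$ of the new part. Note that $w_B=b(r+c-a)$, $w_C=c(r+b-a)$ and $w_B\geq w_C\geq c(b+2)$.

\begin{lemma}\label{choice}
Assume \eqref{many}. For an integer $i$, let
$$d=a-b-c+2i,\qquad s'=s-2i=r-d,\qquad\Theta=w_B+w_C-ir.$$
Let $U=\min\{3bc-6,\frac32w_C-3\}$, and take the least $i$ such that $i\geq2$, $d\geq f$ and $\Theta\leq U$. Then $s'\geq f+g/2$ and $\Theta\geq6$. If $a=c$, then $\Theta\geq18$.
\end{lemma}
\begin{proof}
We have $r\geq2f+2g-1\geq7$. By the minimality of $i$, one of three cases holds.

\medskip\noindent\textbf{Case 1: $i=2$.}
Here $s'\geq2b-2\geq f+g$ and $\Theta\geq2c(b+2)-2bc\geq12$. If $a=c$, then $\Theta=(2c-2)r\geq18$.

\medskip\noindent\textbf{Case 2: $d\leq f+1$.}
Here $s'\geq r-f-1\geq f+g$. Let $x=a-c$. Since $d\leq b$, we have $b+c-i\geq c+x/2$. Also $r\geq b+x$, so
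$$\Theta=(b+c-i)r-bx-c(a-b)\geq(c+x/2)(b+x)-(b+c)x=bc-\tfrac12x(b-x).$$
As $b-x\leq c$, this is at least $bc/2\geq6$. If $a=c$, then $\Theta\geq cr\geq18$.

\medskip\noindent\textbf{Case 3: $\Theta>U-r$.}
The bounds on $\Theta$ follow from $3bc-6-r\geq18$ and $\frac32w_C-3-r\geq12$. The last expression equals $(\frac32c-1)r-3\geq18$ when $a=c$.

Let $y=s-c\leq r$ and $X=2(w_B+w_C-U)$. Then $X>2(i-1)r>0$ and $s'>s-2-X/r$. Since $s'$ is an integer, it is enough to show that $s'>\psi$, where $\psi=f+(g-1)/2$.

Suppose that $U=3bc-6$. Then $X=2(b+c)y-K$, where $K=2b^2+4bc-12$. Hence
$$s'>y+K/y-2b-c-2\geq2\sqrt K-2b-c-2.$$
If $b=c$, then $\psi\leq\frac32c-2$, and the right side is at least this because $15c^2\geq192$. If $b>c$, then $\psi\leq\frac32c-\frac12$, and the right side is at least this provided that
$$16b^2+24b(c-1)\geq25c^2+30c+201.$$
This holds for $b\geq c+1\geq5$, and for $c=3$ with $b\geq5$. For $(b,c)=(4,3)$ we get $s'>3$, so $s'\geq4\geq f+g/2$.

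Suppose instead that $U<3bc-6$. Then $y<2b$ and $X=by+6-(b-c)(2b-y)\leq by+6$. Thus $s'>b-1$, and we are done unless $f+g/2>b$. In that case $g\geq3$ and $r\geq2f+2g-1\geq2b+3$. Using $y\geq2b+2-c$,
$$s'>y+c-2-\frac{by+6}{2b+3}\geq b+\frac{bc+b-6}{2b+3}\geq b+\frac{c-3}2\geq\psi.\qedhere$$
\end{proof}

\begin{lemma}\label{regular}
If \eqref{many} holds, then $P$ is good.
\end{lemma}
\begin{proof}
Take $i,d,s',\Theta$ from Lemma~\ref{choice}, and let $Q=(d,h_4,\dots,h_k)$. Since $\Theta>0$, we have $i<b+c$, so $Q$ has smaller order than $P$. Also $s(Q)=s'$.

If $s'\geq f+g$, then $\mu(Q)=0$ by Lemma~\ref{mu}(3). Otherwise $d=r-s'\geq f+g$, so $s(Q')=s'$. Then $\omega(Q)=f(s'-f)$ and $\omega(Q')=g(s'-g)$ are both at least $g^2/2$, while $\mu(Q'')\leq g^2$ by Lemma~\ref{mu}(2). Again $\mu(Q)=0$. By $(*)$, $Q$ has a packing with $\ell'\leq2$ digons. Let $D$ be its part of size $d$, and let $R$ be the set of its other parts.

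Choose $\ell\in\{0,1,2\}$ so that $\alpha=(\Theta+\ell-\ell')/3$ is an integer, and let
$$\beta=w_B-\ell'-2\alpha,\qquad\gamma=w_C+\ell-2\alpha.$$
Then $\alpha+\beta+\gamma=ir$. The bounds on $\Theta$ give $2\leq\alpha\leq bc-2$, $\alpha+b(a-c)\geq6$, $\beta\geq0$ and $\gamma\geq\ell'$. Substitution also gives
\begin{align}
\beta-(i-c)r&=c(a-b)+\alpha-\ell\geq0,\label{eB}\\
\gamma-(i-b)r&=b(a-c)+\alpha+\ell'\geq4\ell',\label{eC}\\
\alpha-(i-d)r&=(a-c)(r-b)+\gamma-\ell'\geq0.\label{eA}
\end{align}

\medskip\noindent\textbf{A colouring.}
Split the link of $D$ into $d$ factors. If $d\geq i$, select $i$ of them, including those that contain loops. If $d<i$, select them all and add $i-d$ \emph{dummy} factors, each consisting of $h_x$ loops at every $x\in R$. In the latter case $i<b+c-a\leq c$.

Decompose each of the $i$ factors into closed trails, with each loop forming its own trail. In each factor a part $x$ receives $h_x$ \emph{visits}, and each visit has an incoming and an outgoing arc. We colour $\alpha$, $\beta$ and $\gamma$ of the arcs with $A$, $B$ and $C$ respectively, as follows.
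\begin{itemize}
\item Colour the loops of the link with $C$, and colour the dummy factors with $A$.
\item If $i\geq c$, colour $i-c$ loopless factors entirely with $B$.
\item If $i\geq b$, colour $i-b$ other factors entirely with $C$. There remain $b+c-i\geq1$ factors. In one of them, colour both arcs of one visit with $C$ at each $x\in R$ that lies in a digon.
\item The uncoloured arcs form closed trails, and open trails with an arc of colour $C$ at both ends. Bring the number of arcs of colour $A$ up to $\alpha$ by using whole trails and an initial segment of one more. Colour the rest with $B$ and $C$ in the required numbers.
\end{itemize}
The loops and the chosen visits account for at most $4\ell'$ arcs. Hence $\gamma\geq\ell'$ and \eqref{eB}--\eqref{eA} show that this colouring is possible.

\medskip\noindent\textbf{The triples.}
Keep the triples of $Q$ that avoid $D$. For each non-loop arc $x\to y$ of colour $B$ or $C$, take $(B,x,y)$ or $(C,x,y)$ respectively. At each visit to $x$ that involves colour $A$, take triples as follows.
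$$\begin{array}{c|c}
\text{colours (in, out)}&\text{triples}\\\hline
(A,A)&(x,B,C)\text{ and }(x,C,B)\\
(A,B)\text{ or }(C,A)&(x,B,C)\\
(B,A)\text{ or }(A,C)&(x,C,B)
\end{array}$$
Each visit uses at most one arc in each direction between $x$ and $B$, and it uses none if its colours are $(C,C)$. At most $b$ factors are not entirely of colour $C$, so there are enough arcs between $x$ and $B$. If $x$ lies in a digon, an arc is spare in each direction. In the same way, there are enough arcs between $x$ and $C$, and each loop of the link leaves one spare in each direction.

Each whole trail of colour $A$ gives equally many triples $(x,B,C)$ and $(x,C,B)$ in total. Hence at most $\alpha+1\leq bc-1$ arcs are used in each direction between $B$ and $C$.

Finally, regard the $\ell'$ digons as pairs, with $D$ renamed as $C$. Orient them with all in-degrees and out-degrees at most 1. For each resulting arc $x\to y$, take the triple $(B,x,y)$. The spare arcs allow this.

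Let $p_x$ and $q_x$ count the digons at $x\in R$ in the packing of $Q$, within $R$ and to $D$ respectively. The number of triples at $x$ is now
$$\big(h_x(s'-h_x)-p_x+q_x\big)+(2ih_x-2q_x)+(p_x+q_x)=w_x.$$
There are $\beta+2\alpha+\ell'=w_B$ triples at $B$, and $\gamma+2\alpha=w_C+\ell$ at $C$. Lemma~\ref{complete} gives an outline packing whose only digons are $\ell$ copies of $AC$.
\end{proof}

We now show that these constructions cover every partition.

\begin{lemma}\label{all}
If $P\neq(1^6)$, then $P$ is good.
\end{lemma}
\begin{proof}
\textbf{Case 1: no size occurs three times among $h_2,\dots,h_k$.}
Here $f<b$, $g<c$ and $r\leq c^2\leq bc$. If $g=1$, then $m\leq2b+1$, which is false. Thus $g\geq2$ and $c\geq3$. If $t\leq f+g-2$, use Lemma~\ref{few}. Otherwise $b\geq4$, since $b=3$ forces $f=g=2$ and $t\leq2$. Hence \eqref{many} holds, and Lemma~\ref{regular} applies.

In the remaining cases, let $h$ be the least size that occurs three times among $h_2,\dots,h_k$.

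\medskip\noindent\textbf{Case 2: $s\geq6h-2$.}
Obtain $M$ by merging three such parts of size $h$. By Lemma~\ref{equal}(1) and $(*)$, it is enough that $\mu(M)=0$. We have $s\geq b+3h$, so Lemma~\ref{mu}(3) applies to $M$ if $3h\leq a$ or $m\geq6h$.

We may therefore assume that $3h>a$ and $m\leq6h-1$. Let $\sigma=s(M)=n-6h$, so that $\omega(M)=a(\sigma-a)$. Since $m=s+a-b$, either $a=b$ and $\sigma\in\{2b-2,2b-1\}$, or $a=b+1$ and $\sigma=2b$. If $b=1$, then $M$ is $(3,1^4)$ or $(3,2,1^3)$, and both have deficiency zero. Let $b\geq2$.

Suppose that $a+b\leq3h$. Then $s(M')=\sigma$. If $b^*\leq b$ is the second largest part of $M'$, Lemma~\ref{mu}(2) gives
$$\mu(M')\leq\max\{0,\ b^*(2b^*-\sigma)\}.$$
It follows that $\mu(M)=0$, unless $a=b=b^*\in\{2,3\}$ and $\sigma=2b-2$.
\begin{itemize}
\item If $b=3$, then $\omega(M)=\omega(M')=3$. The partition $M''$ has order 4 or 10 and parts at most 3. Thus $\mu(M'')\leq6$, by inspection for order 4 and by Lemma~\ref{mu}(2) for order 10. Hence $\mu(M)=0$.
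\item If $b=2$, then $M$ is $(6,2^4)$ or $(6,2^3,1^2)$. The first has deficiency zero. The second reaches $(1^2)$ in three differencing steps with $\omega=0$. As $(1^2)$ has a packing with one digon, $M$ is good by Lemma~\ref{difference}.
\end{itemize}

Suppose that $a+b>3h$. Then $h\geq2$ and $b\geq3h/2$, and so $g\geq h$. Let $h\geq3$. By Lemma~\ref{few} we may assume that $t\geq f+g-1$. We have $b\geq5$ and $r\leq5h\leq bc$. Also $f<b$, as otherwise $m\geq3b+2g-1>6h-1$. Thus Lemma~\ref{regular} applies.

If $h=2$, then $(a,b,m)$ is $(4,3,11)$, $(4,4,10)$, $(4,4,11)$ or $(5,4,11)$, and $\omega(M)$ is $8$, $8$, $12$ or $15$ respectively. The partition $M'$ consists of $b$, $6-a$ and a partition of $m-6$ with parts at most $b$ and at most two parts of size 1. By \eqref{recursion}, $\mu(M')\leq4$ unless $M'$ is $(4^2,2)$, $(4^2,2,1)$ or $(4^2,1^2)$. These arise in the last three cases respectively, and have deficiencies $8$, $6$ and $9$. Hence $\mu(M)=0$.

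\medskip\noindent\textbf{Case 3: $s\leq6h-3$.}
Here $h\geq2$, so at most two parts have size 1.

Suppose that $a=2$, so that $10\leq n\leq13$. If $n\leq12$, the partition in Lemma~\ref{equal}(3) has deficiency zero by Lemma~\ref{mu}(3). If $n=13$, then $P=(2^6,1)$. Take the Steiner triple system on $\mathbb Z_{13}$ with base blocks $\{1,3,9\}$ and $\{2,5,6\}$. Deleting 0 gives a 3-GDD of type $(2^6)$ with the parallel class
$$\{2,5,6\},\quad\{3,8,10\},\quad\{4,9,11\},\quad\{1,7,12\}.$$
Add one new point. Place a Mendelsohn GDD of type $(1^4)$ on each of these blocks together with the new point, and take both orientations of every other block. This gives a Mendelsohn GDD of type $P$.

Now let $a\geq3$, and let $Q$ be the partition in Lemma~\ref{equal}(2), formed from the last three parts of size $h$. We show that $\mu(Q)=0$ whenever Lemma~\ref{few} does not apply.
\begin{itemize}
\item If $g=1$, then $P=(b^4,1^2)$, and Lemma~\ref{mu}(3) applies to $Q$.
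\item If $g\geq2$ and $t\leq f+g-2$, then $c=2$, $t\leq2$ and $a+b\leq4+t$. Thus $Q$ is one of $(2,1^4)$, $(2,1^5)$, $(2,1^6)$, $(2^2,1^3)$, $(2^2,1^4)$, $(3,1^5)$ and $(3,2,1^3)$. Each has deficiency zero.
\item Let $g\geq2$ and $t\geq f+g-1$, so that $r\geq2f+3$. Let $f'$ be the size of $F$ in $Q$. Lemma~\ref{mu}(3) applies to $Q$ if $A$ is still a largest part. Otherwise it applies provided that
$$n-6\geq2b+c+\max\{a-3,f'\},$$
which follows from $r\geq f'+6$ and $r\geq b+3$. The first of these could fail only if $f=2$ and $r=7$. In that case $(h_4,\dots,h_k)=(2^3,1)$ and $f'=1$, so it holds. The second fails only if $a=b=c=r-2$. Then $c\geq2f+1\geq5$, the three largest parts of $Q$ are $c,c,c-3$, and $\omega(Q)=c(c-4)\geq(c-3)^2$. Again Lemma~\ref{mu}(3) applies.\qedhere
\end{itemize}
\end{proof}

We now drop the standing assumptions of this section.

\begin{theorem}\label{main}
Every partition $P$ has a light outline packing with at most $\mu(P)+2$ digons.
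\end{theorem}
\begin{proof}
Use induction on the order, and then on the number of parts. The result is trivial for $k\leq1$. For $P=(1^6)$, take the eight faces of an oriented octahedron and three disjoint digons. Otherwise use Lemma~\ref{difference} and \eqref{recursion} if $s\leq2b+1$, and use Lemma~\ref{all} if $s\geq2b+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mendelsohn}]
Necessity follows from Theorem~\ref{necessary}. If $P$ is admissible and not exceptional, then $\mu(P)=0$, so $P$ has an outline packing with at most two digons. Since $3\mid e(P)$, there are no digons. Apply Lemma~\ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twofold}]
Necessity follows from Theorem~\ref{necessary}. Define $\mu_0$ in the same way as $\mu$, but without the term $\chi$. Then $\mu_0\leq\mu$, and $\mu_0$ satisfies \eqref{recursion} for every partition with at least two parts.

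We claim that every $P$ has a light undirected packing with at most $\mu_0(P)+2$ digons. For $(1^6)$, use the ten faces of the six-vertex triangulation of the projective plane. Any other partition with at least two parts and $s\geq2b+2$ is good, and we ignore the directions. For $s\leq2b+1$, use induction and the undirected form of Lemma~\ref{difference}.

If $P$ is admissible, then $\mu_0(P)=0$ and $3\mid e(P)$, so the packing has no digons. Apply Lemma~\ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{steiner}]
In a 3-GDD, each $n-h_i$ is even. Thus all parts are even, and $P$ is admissible by Theorem~\ref{necessary}.

Conversely, halving all parts commutes with differencing and divides both $e$ and $\Psi$ by 4. Hence $(h_1/2,\dots,h_k/2)$ is admissible, and by assumption it is not exceptional. Theorem~\ref{mendelsohn} and Lemma~\ref{double} give the required design.
\end{proof}

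\end{document}
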